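# The $x^{-3/2}$ law for second class particles in non-integrable zero range processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two second class particles in the totally asymmetric simple exclusion process form a weakly bound pair, whose distance distribution decays as $x^{-3/2}$. Simulations by Rákos suggest that this exponent is universal. We prove the law, in cumulative form and up to logarithmic factors, for every totally asymmetric zero range process whose rate increments decrease geometrically, at every density. This infinite-dimensional family includes a line of Katz-Lebowitz-Spohn models with repulsive interaction. The bounds hold uniformly in time for distances up to about $t^{2/3}$, so they also give the exponents of the dynamical scaling ansatz. The proof uses no integrability.

## 1. Introduction

A second class particle (SCP) marks the site at which two coupled copies of a particle system disagree. One SCP measures the spreading of density fluctuations [1] and locates shocks [2]. Two SCPs move in the same fluctuating background, and this produces an attraction between them.

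For the totally asymmetric simple exclusion process (TASEP), Derrida, Janowsky, Lebowitz and Speer [3] computed the stationary distance distribution and found the decay $x^{-3/2}$. Later exact work treats partial asymmetry [4], the clusters of SCPs known as convoys [5–7], and integrable zero range processes [8]. All of it rests on matrix product or queueing formulas for multi-class stationary measures.

Rákos [9] asked whether the exponent is shared by other systems of the Kardar-Parisi-Zhang (KPZ) class. He observed it in simulations of a misanthrope process obtained from the Katz-Lebowitz-Spohn (KLS) model. For the distance $D_t$ he also found a data collapse of the form
$$P(D_t>x)\approx t^{-1/3}G(x/t^{2/3}),\qquad G(y)\sim y^{-1/2}\quad(y\to0).$$
Related numerical studies are [10,11]. The closest rigorous result without integrability is that of Balázs, Komjáthy and Seppäläinen [12], who proved that a single SCP fluctuates on the scale $t^{2/3}$ in a class of concave zero range processes. We know of no non-integrable model in which two SCPs had been shown to bind.

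Here we prove binding, and determine the exponents, for the whole class of [12]. We start a further SCP from every site and use it as a test particle. An exact sum rule expresses the total displacement of the test particles through the curvature of the current. A capture estimate shows that many of them merge with a member of the pair. Together these determine the probability that the pair splits.

Section 2 describes the coupling, and section 3 the model and the theorem. Section 4 contains the estimates on the background. Stationary and dynamical properties are treated in sections 5 and 6, and section 7 is a summary.

## 2. Second class particles and the basic coupling

Site $i\in\mathbb Z$ holds $\eta_i\in\{0,1,\dots,\infty\}$ particles and sends one to $i+1$ at rate $g(\eta_i)$. Here $g$ is bounded and nondecreasing, with $g(0)=0$. Put $d_m=g(m+1)-g(m)$.

Each site carries independent Poisson clocks of ranks $m=1,2,\dots$, with rates $d_{m-1}$. When rank $m$ rings at $i$, every copy of the system with at least $m$ particles at $i$ moves one of them. This is the basic coupling.

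A height function satisfies $h(i-1)-h(i)=\eta_i$, and a jump from $i$ raises $h(i)$ by one. The coupling preserves the order of configurations and the order of heights. Influence travels only to the right, and no faster than a Poisson process of rate $g(\infty)$.

Let $Q_z^\eta(t)$ be the site at which the copies started from $\eta$ and $\eta+\delta_z$ differ. We call it the SCP started from $z$ on the *background* $\eta$. It jumps when rank $\eta_i+1$ rings at its site $i$. Hence SCPs on the same background never overtake each other, and stay together once they meet.

The copies started from $\eta$ and $\eta+2\delta_0$ differ by two particles. Their positions and distance are
$$a_t=Q_0^\eta(t),\qquad b_t=Q_0^{\eta+\delta_0}(t),\qquad D_t=|a_t-b_t|.$$

## 3. Model

### 3.1. Rates and main result

We assume that, for some $r\in(0,1)$,
$$d_0>0,\qquad 0\le d_{m+1}\le r\,d_m\quad(m\ge0).\tag{1}$$
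The integrable $q$-boson process is the special case of a constant ratio $d_{m+1}/d_m$.

For $e^\theta<g(\infty)$, the product measure with marginal
$$\nu_\theta(m)=\frac{e^{\theta m-\Lambda(\theta)}}{g(1)\cdots g(m)}$$
is stationary. It has density $\rho=\Lambda'$, variance $\chi=\Lambda''$ and current $J=e^\theta$. The characteristic speed is $V=dJ/d\rho=J/\chi$. The curvature
$$J''=d^2J/d\rho^2=J(\chi-\Lambda''')/\chi^3$$
is strictly negative at every density [12]. We fix $\rho>0$ and write $\nu=\nu_\theta$. Under $P$, the configuration $\eta(0)$ has this product law. Constants $c,C,x_0$ depend only on $g$ and $\rho$.

**Theorem.** *Assume (1). There is an absolute constant $\kappa$ such that, for $x\ge x_0$:*

1. *$P(D_t>x)\le x^{-1/2}(\log x)^{\kappa}$ for all $t\ge0$;*
2. *$P(D_t>x)\ge x^{-1/2}(\log x)^{-\kappa}$ for all $t\ge x^{3/2}(\log x)^\kappa$.*

*Moreover:*

3. *$P\big(D_t>t^{2/3}(\log t)^5\big)\le Ce^{-c(\log t)^2}$ for $t\ge2$.*

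We have not tried to optimize the logarithms. The proof gives $\kappa=450$.

### 3.2. Relation to the KLS model

The two-parameter KLS model [13] moves the second particle or site of the patterns $0100$, $1100$, $0101$, $1101$ to the right, at rates $1+\epsilon'$, $1+\epsilon$, $1-\epsilon$, $1-\epsilon'$ respectively. As in [9], regard vacancies as sites and cluster lengths as occupation numbers. For $\epsilon'=-\epsilon$ the result is the zero range process with
$$g(1)=1-\epsilon,\qquad g(m)=1+\epsilon\quad(m\ge2).$$
It satisfies (1) for $0\le\epsilon<1/3$.

The simulations in [9] use $\epsilon'=0$. That model has the same stationary measure as ours at equal $\epsilon$, but the theorem covers it only at $\epsilon=0$.

### 3.3. Consequences of concavity

Let $a$ be an SCP on $\eta$, and $q$ an SCP on $\eta+\delta_a$. While they are apart, $q$ moves as an SCP on $\eta$. If they share a site with $m$ background particles, $a$ leaves at rate $d_m$ and $q$ at rate $d_{m+1}$. These two events look the same in the copies $\eta$ and $\eta+\delta_a+\delta_q$.

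Condition on the trajectories of those two copies and consider the last separation. Once $a$ and $q$ have met,
$$\frac{1-r}{1+r}\,|a_t-q_t|\le E[a_t-q_t\mid\text{trajectories}]\le|a_t-q_t|.\tag{2}$$

The next lemma extends the geometric label bound of [12]. It is analogous to the polymer convexity condition of [14]. We set $r^\infty=0$.

**Lemma 1.** *Let $\eta\le\xi\le\zeta$, and let $\mathcal G$ be generated by the ring times and the trajectories of $\eta$ and $\zeta$. Let $c_1,c_2\ge0$. If*
$$E\big[r^{h^\xi_t(i)}\mid\mathcal G\big]\le c_1r^{h^\eta_t(i)}+c_2r^{h^\zeta_t(i)}\quad\text{for all }i$$
*holds at $t=0$, then it holds at all times.*

*Proof.* At each ring, $\mathcal G$ reveals only whether the rank is at most $\eta_i$, lies in $(\eta_i,\zeta_i]$, or is larger. Given $\mathcal G$, the ranks are independent. Write $Z=r^h$. In the first case all three values $Z(i)$ are multiplied by $r$. In the last case nothing happens.

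In the middle case put $m=\eta_i$, $n=\zeta_i-m$ and $k=\xi_i-m$. Since $d_j/r^j$ is nonincreasing, $\xi$ jumps with probability at least $(1-r^k)/(1-r^n)$. With $p=(1-r)/(1-r^n)$, the new value of $Z^\xi(i)$ therefore has mean at most
$$(1-p)Z^\xi(i)+p\,r^{-m}Z^\xi(i-1).$$
The same linear map gives the new values of $Z^\eta(i)$ and $Z^\zeta(i)$ exactly. Its coefficients are nonnegative and $\mathcal G$-measurable. Induction over the rings completes the proof. ∎

Suppose $\zeta-\eta$ has a rightmost particle at $z$, and let $Q=Q_z^\eta$. Take $\xi=\eta+\delta_z$, heights that agree on the far right, and $(c_1,c_2)=(r,1-r)$. The lemma gives $P(Q\le i\mid\mathcal G)\le r^{n_i}$, where $n_i$ counts the particles of $\zeta-\eta$ to the right of $i$. Thus
$$P(\text{at least $k$ particles of $\zeta-\eta$ are strictly right of }Q\mid\mathcal G)\le r^k.\tag{3}$$
If instead $\zeta-\eta$ has a leftmost particle at $z$, then (3) holds for $Q=Q_z^{\zeta-\delta_z}$ with "left" in place of "right". For this, match the heights on the far left and take $(c_1,c_2)=(1-r,r)$.

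## 4. Fluctuations of the background

Let $T$ be large, and put
$$K=\lceil(\log T)^2\rceil,\qquad \ell_s=K^2s^{2/3},\qquad u_t(x)=h_t(x)+\rho x-Jt.$$
A statement holds *with high probability* (w.h.p.) if it fails with probability at most $Ce^{-cK}$. We freely combine polynomially many such statements. Exceptional events contribute $o(1)$ to the mean of any variable whose second moment is polynomial in $T$.

A configuration is *regular near $y$* if
$$\Big|\sum_{i\in I}\eta_i-\rho|I|\Big|\le CK\sqrt{|I|}$$
for all intervals $I$ within distance $KT$ of $y$. An equilibrium sample is w.h.p. regular. We only look at durations $O(T)$ and sites within $O(T)$ of $y$. For these, the rest of the configuration is w.h.p. irrelevant.

### 4.1. Localization

The following estimate adapts the generating function method of Rains and of Emrah, Janjigian and Seppäläinen [15,16]. See [17] for its use in exclusion processes.

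**Lemma 2.** *Let $T^{9/10}\le s\le T$, $t\le s$ and $\ell=\ell_s$. For regular initial data, each of the following holds w.h.p.*

(a) *If $h_0=h'_0$ on $[x-Vt-\ell,\,x-Vt+\ell]$, then $h_t(x)=h'_t(x)$.*

(b) *$|Q_z(t)-z-Vt|\le2\ell$.*

(c) *If $|x-z-Vs|\le2\ell$, then $|u_s(x)-u_0(z)|\le CK^3s^{1/3}$.*

*Proof.* **Cutting.** Normalize $h_0(0)=0$. Let $A$ be the height obtained by emptying the sites $i\ge1$. Let $B$ be the height obtained by putting infinitely many particles on the sites $i\le0$. Then $h_0=\min(A_0,B_0)$, so $h\le\min(A,B)$ at all times. Lemma 1 with $c_1=c_2=1$ shows that, at a given $(x,t)$, w.h.p.
$$h\ge\min(A,B)-K,\qquad\text{and}\qquad h=\min(A,B)\ \text{ if }|A-B|\ge K.\tag{4}$$

**An exact identity.** Let $h^{\alpha,\beta}$ start from $\nu_\alpha$ on $i\le0$ and $\nu_\beta$ on $i\ge1$. Let $A^\alpha,B^\beta$ be its cut versions. Couple the initial data monotonically, so that $A^\alpha$ increases with $\alpha$ and $B^\beta$ decreases with $\beta$.

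For $x\ge0$ we have $h_t(x)=h_t(0)-\sum_{i=1}^x\eta_i(t)$. By Burke's theorem [18], $h_t(0)$ is a Poisson process of rate $e^\alpha$. Tilting its rate to $e^\beta$ makes the sites $1,\dots,x$ stationary. Therefore
$$E\,e^{(\beta-\alpha)h^{\alpha,\beta}_t(x)}=e^{\psi(\beta)-\psi(\alpha)},\qquad\psi(\alpha)=te^\alpha-x\Lambda(\alpha).\tag{5}$$
Here $\psi'=Jt-\rho x$ and $\psi''=\chi(Vt-x)$.

**Separating $A$ from $B$.** Put $\lambda=Ks^{-1/3}$ and $k=CK^2/\lambda$, with any fixed $C$. Let $|\alpha-\theta|\le2\lambda$.

Suppose $x\ge Vt+\ell/2$. If $A^\alpha\le B^\alpha+k$, then also $A^{\alpha-\lambda}\le B^\alpha+k$. By (4), w.h.p.
$$h^{\alpha-\lambda,\alpha}\ge A^{\alpha-\lambda}-k-K\ge h^{\alpha-\lambda,\alpha-2\lambda}-k-K.$$
By Markov's inequality, Cauchy–Schwarz and (5), this has probability at most
$$\exp\tfrac12\big[\lambda(k+K)+\psi(\alpha)-2\psi(\alpha-\lambda)+\psi(\alpha-2\lambda)\big]\le e^{CK^2-cK^4}.$$
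We used $\lambda s=\ell/K$, which gives $\psi''\le-c\ell$ on the relevant interval, and $\lambda^2\ell=K^4$.

Suppose instead $0\le x\le Vt-\ell/2$. Then $B^\alpha\le A^\alpha+k$ implies w.h.p. that
$$h^{\alpha,\alpha+\lambda}\ge h^{\alpha+2\lambda,\alpha+\lambda}-k-K.$$
Now $\psi''\ge c\ell$, and the same bound results. So w.h.p. $A^\alpha-B^\alpha>k$ in the first case, and $B^\alpha-A^\alpha>k$ in the second.

For regular data, the inequality $CK\sqrt n-c\lambda n\le k_0:=C'K^2/\lambda$ and height monotonicity give w.h.p.
$$A^{\theta-\lambda}-k_0\le A\le A^{\theta+\lambda}+k_0,\qquad B^{\theta+\lambda}-k_0\le B\le B^{\theta-\lambda}+k_0.$$
Take $k=3k_0$ and use (4). W.h.p.
$$h_t(x)=B_t(x)\ \text{ if }x\ge Vt+\ell/2,\qquad h_t(x)=A_t(x)\ \text{ if }x\le Vt-\ell/2.\tag{6}$$
For $x<0$ this is trivial.

**Conclusions.** For (a), glue the left part of $h_0$ to the right part of $h_0'$. The result is regular. Compare it with $h$ by cutting at the right end of the window, and with $h'$ by cutting at the left end. Then apply (6).

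For (b), the heights of $\eta+\delta_z$ and $\eta$ differ by $\mathbf 1\{x<Q_z(t)\}$. Apply (a) on each side of the characteristic, where their initial difference is constant on the window.

For (c), take $t=s$ and $x=\lfloor Vs-\ell\rfloor$. W.h.p. $h=A$, and $A^{\theta+\lambda}\le A^{\theta+2\lambda}\le B^{\theta+2\lambda}$. Hence
$$h^{\theta-\lambda,\theta-2\lambda}-k_0\le h\le h^{\theta+\lambda,\theta+2\lambda}+k_0+K.$$
The exponents in (5) for the two outer heights are $\mp\lambda\psi'(\theta)+O(K^4)$. So w.h.p. $|h-\psi'(\theta)|\le CK^4/\lambda$. This is (c) for $z=0$ and this $x$. Translation and regularity of $u_0$ give the general case. ∎

### 4.2. Faster growth on a ring

The current on a ring of $L$ sites exceeds the infinite-volume current by an amount of order $|J''|/L$, as noted by Krug and Meakin [19]. We transfer this gain to the line.

**Lemma 3.** *Let $s\in[T^{9/10},T]$ be an integer. There are a random initial height $\tilde h_0$, independent of the clocks and w.h.p. regular, and a function $Y$ of $\tilde h_0$ and the clocks in $[0,s]$, such that*
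$$|Y|\le CK^3s^{1/3},\qquad EY\ge cs^{1/3}/K^3,$$
*and w.h.p. $\tilde u_s(x)-\tilde u_0(0)\ge Y-1$ whenever $|x-Vs|\le2\ell_s$.*

*Proof.* Take $L=\lceil K\ell_s\rceil$, $N=\lfloor\rho L\rfloor$ and $\rho'=N/L$. Let $S$ be a sum of $L$ independent $\nu$-variables. The stationary current on a ring with $L$ sites and $N$ particles is
$$J_L=J\,P(S=N-1)/P(S=N).$$
For bounded $y=n-\rho L$, the local Edgeworth expansion [20, Ch. VII] makes $P(S=n)$ proportional to
$$1-\frac{y^2}{2\chi L}-\frac{\Lambda'''y}{2\chi^2L}+\frac{c_0}{L}+o(1/L),$$
with $c_0$ independent of $y$. Hence
$$J_L=J+V(\rho'-\rho)+\frac{\chi|J''|}{2L}+o(1/L).$$

Let $\bar h_t$ be the height of the stationary ring process, with the configuration extended periodically. Put $m_t=\min_x(\bar h_t(x)+\rho'x)$. Rotate the ring so that the minimum at time $0$ is attained at $x=0$.

The difference between $m_t$ and the spatial average of $\bar h_t(x)+\rho'x$ is stationary. Thus $E(m_s-m_0)=J_Ls$, and
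$$Y=m_s-m_0-s[J+V(\rho'-\rho)]$$
has mean at least $cs/L$.

The ring measure is $\nu^{\otimes L}$ conditioned on an event of probability at least $c/\sqrt L$. Also $L\ge T^{3/5}$. So the periodic configuration is w.h.p. regular at every integer time up to $s$. For $|x-Vs|\le2\ell_s$ we then have
$$Y-1\le\bar u_s(x)-\bar u_0(0)\le Y+CK\sqrt L.\tag{7}$$

During $[j,j+1)$, drive the ring by the clocks of the $L$ line sites nearest to $Vj$. Let $h^{(j)}$ evolve on the line from $\bar h_j$ at time $j$, and put $\tilde h=h^{(0)}$. At time $j+1$, w.h.p. $h^{(j)}$ and $h^{(j+1)}$ are both regular and agree within distance $L/4$ of $V(j+1)$. By Lemma 2(a) they agree at time $s$ on $|x-Vs|\le2\ell_s$. Hence w.h.p. $\tilde h_s=\bar h_s$ there.

Now (7) gives the required inequality. Together with Lemma 2(c), it also gives $|Y|\le CK^3s^{1/3}$ w.h.p. Setting $Y=0$ where this bound fails changes its mean by $o(1)$. ∎

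### 4.3. Capture

We show that an SCP soon merges with its neighbours. Otherwise the height along its path would grow at the ring rate, which is too fast. A similar penalty for thin tubes is used for disjoint geodesics in [21].

Put
$$s=\lfloor T/K^{14}\rfloor,\qquad W=\lfloor T^{2/3}/K^{19}\rfloor,\qquad t_j=t_0+js\quad(0\le j\le K^{14}).$$
We call the $t_j$ *grid times*.

**Lemma 4.** *Let $b$ be an SCP on a background $\xi$, and fix a sign $\pm$. W.h.p., if $\xi(t_j)$ is regular near $b(t_j)$ at all grid times, then for some $j<K^{14}$ the SCP started on $\xi$ at time $t_j$ from $b(t_j)\pm W$ joins $b$ by time $t_{j+1}$.*

*Proof.* Consider the block $[t_j,t_{j+1}]$, and let $z<z'$ be the two starting sites. Put $\xi'=\xi+\delta_{z'}$. Form three configurations from $\xi'$:

- $\xi^A$, by emptying the sites $\ge z'$;
- $\xi^B$, by filling the sites $\le z$ infinitely;
- $\xi^H$, by doing both.

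Normalize the heights $h',A,B,H$ of these four configurations to agree initially with the height $h$ of $\xi$ on $[z,z'-1]$. Then $h'\le h$.

Call $\xi^B-\xi'$ the left stream and $\xi'-\xi^A$ the right stream. They contain $Q_z^{\xi'}$ and $Q_{z'}^\xi$ respectively. Until these two SCPs meet, $Q_z^{\xi'}=Q_z^\xi$. We say the block has a *collision* if the streams come to share a site during it.

**A collision gives a chance of capture.** Condition on the trajectories of $\xi^A,\xi',\xi^B$. The two SCPs are then independent, because they depend on disjoint sets of rings. Apply (3) and its mirror image with $k=1$ at the first collision. Both SCPs are at the collision site with probability at least $(1-r)^2$.

Let $n_j$ count the collision blocks among the first $j$ blocks. It follows that
$$\big(1-(1-r)^2\big)^{-n_j}\,\mathbf 1\{\text{no capture in the first $j$ blocks}\}$$
is a supermartingale. So w.h.p. $K$ collision blocks produce a capture. It remains to show that any $n=K^{13}$ consecutive blocks w.h.p. contain a collision.

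**No collision forces fast growth.** Before a collision, at each site one of $\xi^A,\xi^B$ equals $\xi'$. Every ring therefore preserves the relation
$$H-h'=(A-h')+(B-h').$$
At time $t_{j+1}$, take $x=b$ if $b$ is the left SCP, and $x=b-1$ otherwise. One bracket vanishes at $x$. The other counts stream particles beyond $b$, and is w.h.p. at most $K$ by (3). Hence $H(x)\le h(x)+K$.

Start an independent copy of the height $\tilde h$ of Lemma 3 at time $t_j$, centred at $b(t_j)$. Match it with $h$ at that site, and then lower it by $CK\sqrt W$. By regularity it now lies below $h$ on $[z,z'-1]$. Since heights are nonincreasing in space, it lies below $H$ everywhere. By height monotonicity and Lemmas 2(b) and 3, in a block without collision we have w.h.p.
$$u_{t_{j+1}}(b(t_{j+1}))-u_{t_j}(b(t_j))\ge Y_j-CK\sqrt W.$$

The $Y_j$ are independent copies of $Y$, since each uses fresh clocks and fresh initial data. Also $K\sqrt W=o(s^{1/3}/K^3)$. By Hoeffding's inequality, $n$ consecutive blocks without collision w.h.p. increase $u$ along $b$ by at least
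$$cn\,s^{1/3}/K^3=cK^{10}s^{1/3}.$$
But Lemma 2(b),(c), applied to the duration $ns$, bounds this increase by
$$CK^3(ns)^{1/3}=CK^{22/3}s^{1/3}.$$
The two bounds are incompatible for large $T$. ∎

## 5. Stationary properties

### 5.1. The background seen from a second class particle

Following Balázs and Seppäläinen [1], put
$$w(m)=\frac1{\chi\,\nu(m)}\sum_{k>m}(k-\rho)\nu(k).$$
This weight is positive and has mean one. Since $\nu(m+1)/\nu(m)$ tends to a limit in $(0,1)$, we have $w(m)\asymp1+m$ and $|\partial_\rho w(m)|\le C(1+m)$. Let $\hat P$ be $P$ weighted by $w(\eta_0(0))$. Then $P\le C\hat P$.

Write $\nabla_zf(\eta)=f(\eta+\delta_z)-f(\eta)$. Summation by parts gives
$$\operatorname{Cov}(f,\eta_z)=\chi E[w(\eta_z)\nabla_zf],\qquad\partial_\rho Ef=\sum_zE[w(\eta_z)\nabla_zf].\tag{8}$$
Apply the second formula to $f=E[F(\eta(s))\mid\eta(0)]$, and let $F_x$ be the translate of $F$ to $x$. Stationarity and translation invariance give, for every $s\ge0$,
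$$\hat E\sum_x(\nabla_{a_s}F_x)(\eta(s))=\partial_\rho EF.\tag{9}$$
For the functions used below these sums converge absolutely, because the influence of distant sites decays faster than exponentially.

Let $I$ be a finite set containing $0$. Take $F=\exp\big(\mu\sum_{i\in I}(\eta_i-\rho)\big)$ with $\mu=\pm c|I|^{-1/2}$ and the centring held fixed. All terms on the left of (9) have the same sign, and the right side is $O(|I||\mu|)$. Keeping only the term $x=a_s$ gives
$$\hat E\exp\Big(c|I|^{-1/2}\Big|\sum_{i\in I}(\eta_{a_s+i}(s)-\rho)\Big|\Big)\le C|I|.\tag{10}$$
Thus, **uniformly in $s$, the background is w.h.p. regular near $a_s$**. The occupation numbers seen from $a_s$ also have uniformly bounded moments.

### 5.2. Two sum rules

The first sum rule is of Green–Kubo type. Its proof uses the theorem of [12] that, under (1), the $\hat P$-variance of $a_t$ has exact order $t^{4/3}$.

**Lemma 5.** *We have $\hat Ea_t=Vt$. For large $t$, $\int_0^t\hat ED_s\,ds\asymp t^{4/3}$.*

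*Proof.* By (8), $\operatorname{Cov}(\eta_x(t),\eta_0(0))=\chi\hat P(a_t=x)$. The time-reversed process jumps to the left. So the time derivative of this covariance is
$$\operatorname{Cov}\big(\eta_x(t),\,g(\eta_1(0))-g(\eta_0(0))\big).$$
Since $E[g(\eta_z)f(\eta)]=J\,Ef(\eta+\delta_z)$, we obtain
$$\partial_t\hat P(a_t=x)=V\,[P(a_t=x-1)-P(a_t=x)].$$
The first moment gives $\hat Ea_t=Vt$, which is known from [1]. The second moment gives
$$\partial_t\widehat{\operatorname{Var}}\,a_t=V+2V(Ea_t-\hat Ea_t)=V+2V\,E[v(\eta_0(0))(a_t-b_t)].\tag{11}$$
Here we summed by parts, with $v(m)\nu(m)=\sum_{k\le m}(1-w(k))\nu(k)$, and used $\nabla_0a_t=b_t-a_t$.

We claim that $v>0$. The function $f(k)=g(k)-J-V(k-\rho)$ is concave and tends to $-\infty$. It is orthogonal to $1$ and to $k$ in $L^2(\nu)$. Its sign pattern is therefore $-,+,-$. Since
$$\sum_{k\le m}f(k)\nu(k)=J(w(m)-1)\nu(m),$$
the function $w-1$ changes sign exactly once, from negative to positive. This proves the claim.

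For large $m$ we have $v(m)\asymp m$, so $v\asymp w$. By (2), the last expectation in (11) is comparable to $\hat ED_t$. Integrating in time proves the lemma. ∎

The second sum rule holds from any starting time, however late. At time $s$, start a test particle $q_z$ from every site $z$, as an SCP on the background $\eta+\delta_a$. Let $M_z$ be the event that $q_z$ meets $a$ during $[s,t]$.

**Lemma 6.** *Uniformly in $s\ge0$ and $0\le t-s\le T$,*
$$\hat E\sum_zw(\eta_z(s))\,\mathbf 1_{M_z}\,(a_t-q_z(t))=|J''|(t-s)+O(\ell_T).\tag{12}$$
*Consequently,*
$$\hat E\sum_z\mathbf 1_{M_z}|a_t-q_z(t)|\le CT.\tag{13}$$

*Proof.* Put $t'=t-s$. Apply (9) to
$$F(\eta)=w(\eta_0)\,E[Q_0^\eta(t')-Vt'\mid\eta],$$
with $w$ and $V$ frozen at density $\rho$. If $w$ varied with the density $\rho'$, Lemma 5 would make the mean of $F$ equal to $(V(\rho')-V(\rho))t'$. Hence
$$\partial_\rho EF=J''t'-E\big[\partial_\rho w(\eta_0)(Q_0(t')-Vt')\big]=J''t'+O(\ell_T),$$
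by Lemma 2(b) and Cauchy–Schwarz.

Let $Q_z$ be the SCP started from $z$ at time $s$ on the background $\eta$. The left side of (9) is
$$\hat E\sum_zw(\eta_z(s))\,(q_z(t)-Q_z(t)),$$
plus one term from the change of $w$ at $z=a_s$. That term is $O(\ell_T)$ by (10) and Lemma 2(b).

Until $q_z$ meets $a$, we have $Q_z=q_z$. Afterwards $Q_z=a$. So $Q_z-q_z=\mathbf 1_{M_z}(a-q_z)$, which proves (12). Finally, (2) and $w\ge c$ give (13). ∎

### 5.3. Upper bound

Let $\tau=\sup\{s\le t:a_s=b_s\}$ be the time of the last contact.

**Proposition 7.** *Uniformly in $t$, $\hat P(t-\tau\ge T)\le CK^{66}T^{-1/3}$.*

*Proof.* We begin with an observation. If $a$ and $b$ do not meet during $[t_0,t_0+T]$, then w.h.p. $D_{t_j}>W$ at some grid time. Indeed, while they are apart, $b$ is an SCP on $\eta$ and stays on one side of $a$. If it were within distance $W$ at all grid times, Lemma 4 for $a$ and the ordering of SCPs would force a meeting.

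Suppose $t\ge3T$, and consider the event $T\le t-\tau<2T$. On this event, w.h.p., two things happen.

- By the observation, $D_{t'}>W$ at a grid time $t'$ of $[t-T,t]$.
- During $[t-3T,t-2T]$, the particle $b$ is within $O(T)$ of $a$, because they meet later. So its background $\eta+\delta_a$ is regular near it. By Lemma 4 and ordering, there is a grid time $s$ of this interval from which at least $W$ test particles join $b$ by time $t-2T$.

These test particles travel with $b$, so they meet $a$ at the last contact. For the pair of times $(s,t')$, the sum in (13) is therefore at least $W^2$. There are $O(K^{28})$ pairs of grid times. Markov's inequality and (13), with $3T$ in place of $T$, give
$$\hat P(T\le t-\tau<2T)\le CK^{28}T/W^2\le CK^{66}T^{-1/3}.\tag{14}$$

It remains to treat early last contacts, $t-\tau\ge t/3$. Use the observation with duration $t/6$ and any $t_0\in[2t/3,5t/6]$. With $K$ and $W$ now taken at that scale,
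$$\hat P(t-\tau\ge t/3)\le Ce^{-cK}+W^{-1}\sum_j\hat ED_{t_j}.$$
Averaging over $t_0$ and using Lemma 5 bounds this by $CK^{33}t^{-1/3}$.

The proposition is trivial for $t<T$. For $t\ge T$, sum (14) over the scales $2^iT\le t/3$ and add the last bound. ∎

*Proof of part 1 of the theorem.* Take $T=x^{3/2}(\log x)^{-7}$, so that $\ell_T=o(x)$. If $t-\tau<T$, then w.h.p. $D_{t-j}\le K$ for some integer $j\le T$. By (10) and Lemma 2(b), w.h.p. $D_t\le K+4\ell_T<x$. Proposition 7 and $P\le C\hat P$ now give
$$P(D_t>x)\le Cx^{-1/2}(\log x)^{135}\qquad(x\ge2,\ t\ge0).\tag{15}$$
∎

### 5.4. Lower bound

*Proof of part 2.* Let $t\ge T$ and $\ell=\ell_T$. We use (12) with $s=t-T$.

A test particle may leave $a$ without ever having joined $b$. To control this, we add $K$ further SCPs at time zero. Put $R=K^4$ and $z_0=0$. Choose $z_1,\dots,z_K$ independently and uniformly in $\{-R,\dots,-1\}$. Define
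$$\eta^{-1}=\eta,\qquad\eta^j=\eta^{j-1}+\delta_{z_j},\qquad e_j=Q_{z_j}^{\eta^{j-1}},\qquad X=\min_{1\le j\le K}e_j.$$
In particular $e_0=a$.

**The leftmost added particle bounds the test particles.** By (3), $\hat P(X>a)\le r^K$ at any fixed time. If $X>a$ at some moment, this persists to the next integer time with probability at least $e^{-d_0}$, since it suffices that $a$ does not jump. Hence w.h.p. $X\le a$ throughout $[t-T,t]$.

The position $X$ cannot overtake a test particle. At a shared site, any ring that removes the last added particle also moves the test particle. So w.h.p. $M_z$ implies $q_z(t)\ge X_t$.

By (10) and Lemma 2(b), w.h.p. $M_z$ also implies
$$|z-a_s|\le4\ell,\qquad|a_t-q_z(t)|\le8\ell,\qquad w(\eta_z(s))\le CK.$$
The sum in (12) has second moment polynomial in $T$, by (10) and the bounded jump rates. Therefore (12) yields
$$\hat E\big[(a_t-X_t)_+\wedge8\ell\big]\ge\frac{cT}{K\ell}.\tag{16}$$

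**Reduction to one pair.** We have $(a-X)_+\le\sum_{j=0}^{K-1}|e_j-e_{j+1}|$. By ordering,
$$|e_j-e_{j+1}|\le\big|Q_{z_j}^{\eta^{j-1}}-Q_{z_j}^{\eta^j}\big|+\big(Q_0^{\eta^j}-Q_{-R}^{\eta^j}\big).\tag{17}$$
If its background were in equilibrium, the first term would be a copy of $D_t$, because $z_j$ is independent of $\eta^{j-1}$. The second term would have mean $R$, by translation invariance.

Adding a particle at $z$ to an equilibrium configuration produces the density $g(\eta_z)/J$. Since $g$ is nondecreasing, the initial law of each $\eta^j$ under $\hat P$ has density at most
$$C(1+\eta_0)\max(1,\bar g)^K,\qquad\bar g=\frac1{RJ}\sum_{i=-R}^{-1}g(\eta_i),$$
relative to equilibrium. This density is at most $CK$ when $\eta_0\le K$ and $\bar g\le1+1/K$. By Hoeffding's inequality, the remaining configurations carry mass at most
$$Ce^{-cK}+C(g(\infty)/J)^Ke^{-cR/K^2}\le Ce^{-cK}.$$
Thus (17) bounds the left side of (16) by $CK^2\big(E[D_t\wedge8\ell]+R\big)$. We conclude that
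$$E[D_t\wedge8\ell]\ge cT^{1/3}K^{-5}.$$

On the other hand, (15) gives $E[D_t\wedge x]\le C\sqrt x(\log x)^{135}$. Choose $T=x^{3/2}(\log x)^{450}$, which makes this negligible compared with $T^{1/3}K^{-5}$. Then
$$P(D_t>x)\ge\frac{E[D_t\wedge8\ell]-E[D_t\wedge x]}{8\ell}\ge cx^{-1/2}(\log x)^{-164}.$$
∎

### 5.5. The bound state

Consider the process seen from $a$, consisting of the shifted background and the difference $b-a$. By (10) and (15), its laws are tight. Their time averages therefore have limit points. These limits are stationary, because the rates are bounded and local.

The distance is integer-valued, so both bounds pass to the limit. In every such stationary state,
$$x^{-1/2}(\log x)^{-\kappa}\le P(D>x)\le x^{-1/2}(\log x)^{\kappa}\qquad(x\ge x_0).$$
The two SCPs are thus at a finite distance, and this distance has infinite mean. This is the weakly bound state of [3], with the same exponent.

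## 6. Dynamical properties

Part 3 of the theorem follows from Lemma 2(b) with $T=t$. Both SCPs start at the origin on regular backgrounds, so w.h.p. $D_t\le4K^2t^{2/3}$.

In the scaling variable $y=x/t^{2/3}$, parts 1 and 2 say that
$$y^{-1/2}(\log t)^{-\kappa}\le t^{1/3}P(D_t>yt^{2/3})\le y^{-1/2}(\log t)^{\kappa}$$
for $x_0t^{-2/3}\le y\le(\log t)^{-\kappa}$. Part 3 gives the cutoff at $y=(\log t)^5$. These are the exponents of the ansatz in [9], including the dynamical exponent $z=3/2$.

The distance is always dominated by a sum of two Poisson variables of mean $d_0t$. Integrating the tail bounds therefore gives
$$\sup_tED_t^p<\infty\quad(0<p<\tfrac12),\qquad ED_t^p=t^{(2p-1)/3+o(1)}\quad(p>\tfrac12).$$
For the time-averaged mean distance under $\hat P$, Lemma 5 gives the order $t^{1/3}$ with no logarithmic loss.

## 7. Summary

We proved that two second class particles bind with the TASEP exponent in every zero range process satisfying (1), at every density. Up to logarithms, their distance has the cumulative tail $x^{-1/2}$, cut off at $t^{2/3}$. This establishes the universality of the exponents proposed in [9] on an infinite-dimensional family for which no multi-class stationary formula is known in general.

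Some of the numerical findings of [9] remain unproved. We work on the infinite line and bound the cumulative distribution. We do not obtain the point probabilities, the ring limit, or convergence to a scaling function.

The misanthrope process simulated in [9] is also not covered for $\epsilon>0$. In that model two SCPs on one site can separate by a leftward jump, which is always made by the particle of higher priority. This destroys the inequality (2) and Lemma 1. An averaged substitute for them would be needed to treat that case.
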